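\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{A short proof of the polynomial Gyárfás--Sumner conjecture for graphs of bounded boxicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Davies and Yuditsky that excluding an induced forest from the intersection graphs of axis-aligned boxes in $\mathbb{R}^d$ leaves a polynomially $\chi$-bounded class.
\end{abstract}

\section{Introduction}

All graphs here are finite and non-empty. As usual, $\chi(G)$ is the chromatic number of $G$ and $\omega(G)$ is the size of its largest clique. A class is \emph{$\chi$-bounded} if $\chi$ is bounded on it by a function of $\omega$, and \emph{polynomially $\chi$-bounded} if that function can be taken to be a polynomial.

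Gyárfás~\cite{Gy75} and Sumner~\cite{Sum} conjectured that forbidding any one forest as an induced subgraph gives a $\chi$-bounded class. Forbidding a graph with a cycle never does, because of Erd\H{o}s's graphs of large girth and large chromatic number~\cite{Erd}.

Boxes provide a natural test of the conjecture. Asplund and Grünbaum~\cite{AG} coloured intersection graphs of axis-aligned rectangles with $O(\omega^2)$ colours. In $\mathbb{R}^3$, however, the chromatic number is unbounded even when there are no triangles, as shown by Burling~\cite{Bur}, and even when the girth is large, as shown by Davies~\cite{Dav}. Davies and Yuditsky~\cite{DY} proved that the conjecture holds for boxes in every dimension, with a polynomial bound.

\begin{theorem}[Davies and Yuditsky]\label{main}
Let $d$ be a positive integer and let $F$ be a forest. There is a polynomial $f$ such that $\chi(G)\le f(\omega(G))$ whenever $G$ is an intersection graph of axis-aligned boxes in $\mathbb{R}^d$ with no induced copy of $F$.
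\end{theorem}

We give a simpler proof, which relies on no outside result. It yields a polynomial of degree $4^d+1$, whatever the forest, and it implies the explicit bound stated in~\cite{DY}.\footnote{Comparisons with~\cite{DY}, and its statement numbers, refer to the July 2024 arXiv version.}

The only earlier proof that we know of is that of~\cite{DY}, and we keep its geometric ingredients. These are the $4^d$ patterns in which two boxes can meet, and the elementary facts in Lemmas~\ref{pierce} and~\ref{order} below, which are versions of Lemmas~5 and~6 there. What we remove is the main part of that proof, on directed graphs. Davies and Yuditsky first find a tree whose directed paths are induced, using gradings, transitive tournaments and an extremal (``calm'') embedding. They then thin it out to get rid of the edges between branches. We deal with the two kinds of unwanted edge in the opposite order. Once different branches have no edges between them, the remaining chords are removed by joining the root to its deepest neighbour in each branch and recursing. To colour the graph, we record how deep a tree can be grown from each vertex in each pattern. This is modelled on the colouring by longest paths of Gallai~\cite{Gal} and Roy~\cite{Roy}, and it takes over the role of the gradings.

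For general graphs the Gyárfás--Sumner conjecture remains open. Known cases include paths~\cite{Gy87}, trees of radius two~\cite{KP} and subdivided stars~\cite{Sco}; see the survey~\cite{SS}. Recently, Nguyen~\cite{Ngu} obtained a polynomial bound for the five-vertex path. Bierbaumer and Bucić~\cite{BB} showed that, for any fixed excluded tree and clique number, the chromatic number is at most polylogarithmic in the number of vertices.

Section~\ref{sec:trees} contains a lemma about trees in arbitrary graphs. We apply it to boxes in Section~\ref{sec:boxes} to prove Theorem~\ref{main}, and end with two questions in Section~\ref{sec:open}.

\section{Rooted trees}\label{sec:trees}

In this section we show that a deep tree whose chords are of a restricted kind contains a large induced tree.

For integers $h\ge 0$ and $k\ge 1$, let $T_{h,k}$ be the rooted tree in which every non-leaf has $k$ children and every leaf is at distance $h$ from the root. We call $h$ its \emph{depth}. For a vertex $v$ of a rooted tree $T$, let $T(v)$ be the subtree formed by $v$ and its descendants, rooted at $v$.

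Let $T$ be a rooted tree that is a subgraph of a graph $G$, not necessarily induced. We say that $T$ is \emph{tidy} if, whenever two vertices of $T$ are adjacent in $G$, one is a descendant of the other and the vertices of the path of $T$ between them form a clique of $G$. If $T$ is tidy, then so is every $T(v)$.

\begin{lemma}\label{prune}
Let $r\ge 0$, and let $T$ be a tidy copy of $T_{h,k}$ in a graph $G$, where $h\ge r\omega(G)$. Then some subset of $V(T)$ induces in $G$ a copy of $T_{r,k}$ with the same root as $T$.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$, take the root. For $r\ge 1$, let $u$ be the root of $T$ and let $v_1,\dots,v_k$ be its children. Among the vertices of $T(v_i)$ that are adjacent to $u$ in $G$, choose $w_i$ as deep in $T$ as possible; there is a candidate, namely $v_i$. The path of $T$ from $u$ to $w_i$ is a clique, so it has fewer than $\omega(G)$ edges. Hence $T(w_i)$ has depth at least $(r-1)\omega(G)$, and by induction some $S_i\subseteq V(T(w_i))$ induces a copy of $T_{r-1,k}$ rooted at $w_i$.

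By the choice of $w_i$, it is the only neighbour of $u$ in $S_i$. The sets $S_1,\dots,S_k$ lie in different branches of $T$, so they are disjoint and, as $T$ is tidy, there are no edges between them. Thus $\{u\}\cup S_1\cup\dots\cup S_k$ induces a copy of $T_{r,k}$ rooted at $u$.
\end{proof}

\section{Box intersection graphs}\label{sec:boxes}

Throughout this section, each vertex $v$ of $G$ has a box
\[
B_v=[a_1(v),b_1(v)]\times\dots\times[a_d(v),b_d(v)],
\]
and distinct vertices are adjacent exactly when their boxes meet. We write $\omega=\omega(G)$. Enlarging the boxes slightly does not change $G$, so we may assume that on each axis all the endpoints are distinct.

We need two facts about boxes. The first is a standard piercing argument.

\begin{lemma}\label{pierce}
For $k\ge 1$, any $k^d\omega$ vertices of $G$ include $k$ that are pairwise non-adjacent.
\end{lemma}

\begin{proof}
Suppose that $X\subseteq V(G)$ has no $k$ pairwise non-adjacent vertices. Project the boxes of $X$ onto the $j$th axis. Repeatedly select the smallest right endpoint of a remaining interval, and discard all intervals containing it. The intervals supplying these endpoints are pairwise disjoint, so the set $P_j$ of selected points has size at most $k-1$. Every box of $X$ contains a point of $P_1\times\dots\times P_d$, and no point lies in more than $\omega$ boxes. Hence $|X|\le (k-1)^d\omega<k^d\omega$.
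\end{proof}

A \emph{pattern} $\sigma$ prescribes a direction, increasing or decreasing, for each of the $2d$ functions $a_1,b_1,\dots,a_d,b_d$. There are $4^d$ patterns. Write $u\prec_\sigma v$ if, in passing from $u$ to $v$, each of these functions changes strictly in its prescribed direction. Write $u\preceq_\sigma v$ if $u\prec_\sigma v$ or $u=v$. Each $\preceq_\sigma$ is a partial order on $V(G)$, and for any distinct $u,v$ there is exactly one pattern $\sigma$ with $u\prec_\sigma v$.

\begin{lemma}\label{order}
The following hold for every pattern $\sigma$.
\begin{enumerate}[(i)]
\item If $u\preceq_\sigma v\preceq_\sigma w$, then $B_u\cap B_w\subseteq B_v$.
\item Suppose that $u\prec_\sigma v\preceq_\sigma v'$ and $u\prec_\sigma w\preceq_\sigma w'$. If $B_v$ and $B_w$ are disjoint and both meet $B_u$, then $B_{v'}$ and $B_{w'}$ are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
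In (i), for every $j$ we have $a_j(v)\le\max\{a_j(u),a_j(w)\}$ and $b_j(v)\ge\min\{b_j(u),b_j(w)\}$, as required.

In (ii), we may assume by symmetry that $b_j(v)<a_j(w)$ for some $j$. Since $B_v$ and $B_w$ meet $B_u$,
\[
a_j(u)\le b_j(v)<a_j(w)\le b_j(u).
\]
So $\sigma$ prescribes that $a_j$ increases (compare $u$ with $w$) and that $b_j$ decreases (compare $u$ with $v$). Therefore $b_j(v')\le b_j(v)<a_j(w)\le a_j(w')$.
\end{proof}

Every forest $F$ on $n$ vertices is an induced subgraph of $T_{n,n}$: root each component, make these roots the children of a new vertex, and observe that the result is a subtree of $T_{n,n}$. Theorem~\ref{main} therefore follows from the next statement.

\begin{theorem}\label{explicit}
Let $d,r,k$ be positive integers. If an intersection graph $G$ of axis-aligned boxes in $\mathbb{R}^d$ has clique number $\omega$ and no induced copy of $T_{r,k}$, then
\[
\chi(G)\le (4k)^d\,\omega\,(r\omega)^{4^d}.
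\]
\end{theorem}

\begin{proof}
For a pattern $\sigma$, a \emph{$\sigma$-tree} is a tidy copy in $G$ of some $T_{h,k}$ in which $x\prec_\sigma y$ whenever $y$ is a child of $x$. A single vertex is a $\sigma$-tree of depth $0$. Let $h_\sigma(u)$ be the greatest depth of a $\sigma$-tree with root $u$. By Lemma~\ref{prune}, we have $0\le h_\sigma(u)<r\omega$.

Put two vertices in the same class if they have the same value of $h_\sigma$ for every $\sigma$. There are at most $(r\omega)^{4^d}$ classes. It suffices to show that every vertex has fewer than $(4k)^d\omega$ neighbours in its own class, for then each class can be coloured greedily with $(4k)^d\omega$ colours of its own.

Suppose that $u$ has at least $(4k)^d\omega$ neighbours in its own class. For some pattern $\sigma$, at least $k^d\omega$ of these neighbours $v$ satisfy $u\prec_\sigma v$. By Lemma~\ref{pierce}, there are $k$ pairwise non-adjacent vertices $v_1,\dots,v_k$ among them. Each $v_i$ is in the class of $u$, so it is the root of a $\sigma$-tree $R_i$ of depth $h_\sigma(u)$.

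Every vertex $x$ of $R_i$ satisfies $u\prec_\sigma v_i\preceq_\sigma x$. So no $R_i$ contains $u$, and by Lemma~\ref{order}(ii) the trees $R_1,\dots,R_k$ are vertex-disjoint and have no edges of $G$ between them. Adding the root $u$ and the edges $uv_1,\dots,uv_k$ gives a copy $R$ of $T_{h_\sigma(u)+1,k}$. To see that $R$ is tidy, only the edges of $G$ at $u$ remain to be checked. If $u$ is adjacent to $w\in V(R)$, then by Lemma~\ref{order}(i) every box on the path of $R$ from $u$ to $w$ contains the non-empty set $B_u\cap B_w$, so this path is a clique. Thus $R$ is a $\sigma$-tree with root $u$ and depth $h_\sigma(u)+1$, a contradiction.
\end{proof}

Since $4^d\le 2^{4^d}$, this bound is at most $(2rk^d\omega^2)^{4^d}$, the bound stated in~\cite[Theorem~7]{DY}.

\section{Open problems}\label{sec:open}

The degree $4^d+1$ is not best possible. For $k\ge 2$, the proof of Lemma~\ref{order}(ii) shows that $h_\sigma$ is identically zero unless, for some $j$, the pattern $\sigma$ makes $a_j$ increase and $b_j$ decrease. This disposes of $3^d$ patterns, but the degree is still exponential in $d$.

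\begin{problem}
Can the degree of $f$ in Theorem~\ref{main} be bounded by a polynomial in $d$ that does not depend on $F$?
\end{problem}

The edge set of an intersection graph of boxes in $\mathbb{R}^d$ is the intersection of the edge sets of $d$ interval graphs. Allowing chordal graphs in place of interval graphs gives the graphs of \emph{chordality} at most $d$; see~\cite{CMS}. Lemma~\ref{prune} holds in every graph, but Lemma~\ref{order} uses the linear order of each axis, and we do not know a substitute for it in this setting.

\begin{problem}
Does Theorem~\ref{main} extend to graphs of chordality at most $d$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AG} E. Asplund and B. Grünbaum, \emph{On a coloring problem}, Math. Scand. \textbf{8} (1960), 181--188.

\bibitem{BB} M. Bierbaumer and M. Bucić, \emph{Polylogarithmic bound for the Gyárfás--Sumner conjecture}, arXiv:2611.06699.

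\bibitem{Bur} J. P. Burling, \emph{On coloring problems of families of polytopes}, Ph.D. thesis, University of Colorado, 1965.

\bibitem{CMS} A. Chaniotis, B. Miraftab, and S. Spirkl, \emph{Graphs of bounded chordality}, arXiv:2404.05992.

\bibitem{Dav} J. Davies, \emph{Box and segment intersection graphs with large girth and chromatic number}, Adv. Comb. (2021), Paper No.~7.

\bibitem{DY} J. Davies and Y. Yuditsky, \emph{Polynomial Gyárfás--Sumner conjecture for graphs of bounded boxicity}, Innov. Graph Theory \textbf{3} (2026), 37--48; arXiv:2407.16882.

\bibitem{Erd} P. Erd\H{o}s, \emph{Graph theory and probability}, Canad. J. Math. \textbf{11} (1959), 34--38.

\bibitem{Gal} T. Gallai, \emph{On directed paths and circuits}, Theory of Graphs (Tihany, 1966), Academic Press, 1968, 115--118.

\bibitem{Gy75} A. Gyárfás, \emph{On Ramsey covering-numbers}, Infinite and Finite Sets (Keszthely, 1973), North-Holland, 1975, 801--816.

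\bibitem{Gy87} A. Gyárfás, \emph{Problems from the world surrounding perfect graphs}, Zastos. Mat. \textbf{19} (1987), 413--441.

\bibitem{KP} H. A. Kierstead and S. G. Penrice, \emph{Radius two trees specify $\chi$-bounded classes}, J. Graph Theory \textbf{18} (1994), 119--129.

\bibitem{Ngu} T. H. Nguyen, \emph{Polynomial $\chi$-boundedness for excluding $P_5$}, arXiv:2512.24907.

\bibitem{Roy} B. Roy, \emph{Nombre chromatique et plus longs chemins d'un graphe}, Rev. Française Informat. Recherche Opérationnelle \textbf{1} (1967), no.~5, 129--132.

\bibitem{Sco} A. Scott, \emph{Induced trees in graphs of large chromatic number}, J. Graph Theory \textbf{24} (1997), 297--311.

\bibitem{SS} A. Scott and P. Seymour, \emph{A survey of $\chi$-boundedness}, J. Graph Theory \textbf{95} (2020), 473--504.

\bibitem{Sum} D. P. Sumner, \emph{Subtrees of a graph and the chromatic number}, The Theory and Applications of Graphs (Kalamazoo, 1980), Wiley, 1981, 557--576.

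\end{thebibliography}

\end{document}
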